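\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{formal}{Definition 2$'$}
\newcommand{\E}{\mathbb{E}}

\title{Implementation without commitment: a proof by coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Salcedo (2013) showed that the outcomes which are Nash implementable without commitment,
repetition or transfers are exactly the interdependent-choice equilibria.
This note gives a simpler proof.
The mechanism is played twice with the same random draws, once in equilibrium and once with
one action swapped for another, and the two plays are compared directly.
The argument uses no conditional probabilities, and it is the same for any number of players.

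\medskip\noindent
\textbf{Keywords:} Interdependent choices $\cdot$ Revelation principle $\cdot$ Mediation $\cdot$ Coupling

\noindent
\textbf{JEL classification:} C72 $\cdot$ D86
\end{abstract}

\bigskip

A player who changes his action can provoke a reaction from those who have yet to act,
but not from those who have already acted.
The main theorem of \citet{salcedo} says that, in the absence of commitment, repetition and
transfers, this is the only constraint on the design of incentives.
However elaborate a mechanism may be, its equilibrium outcomes can be reproduced by a mediator
who visits the players in a secret random order, tells each one what to do,
and has any disobedience punished by the players still waiting.

The substance of the theorem is that every equilibrium of every mechanism satisfies the
mediator's incentive constraints.
The original proof is \emph{local}.
It derives an inequality between conditional expectations at each information set,
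decomposes it with Bayes' rule, and then adds up the pieces.

The proof given here is \emph{pathwise}.
I draw everybody's pure strategy in advance, including Nature's,
and let one player perform an action $c$ wherever he would have performed $b$.
The old and new plays coincide until the swap takes effect,
so the actions performed before that moment are the same in both.
Taking one expectation turns this observation into the incentive constraint.

The theorem is proved in full, for the original class of mechanisms and with no appeal to
earlier results.
The proof also covers the $n$-player version, which \citet{salcedo} states without proof.
Section~\ref{sec:PD} illustrates the idea, Section~\ref{sec:model} states the theorem,
and Appendix~\ref{sec:proof} proves it.

\section{Motivating example: when can prisoners cooperate?}\label{sec:PD}

Consider a prisoner's dilemma with payoffs $T>R>P>S$.
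Mutual cooperation pays $R$ and mutual defection pays $P$.
A lone defector gets $T$, and his victim gets $S$.
Suppose that some mechanism has an equilibrium in which both players cooperate for sure.
The mechanism may involve lotteries, signals and many rounds of talk,
but on each play one of the two is the first to act.
Let $p_i$ be the equilibrium probability that it is player $i$.

Now let $i$ defect wherever he would have cooperated, and change nothing else,
not even the results of the coin flips.
On the plays where he was second, his opponent has already cooperated, and he collects $T$.
On the other plays he collects at least $P$.
Equilibrium therefore requires
\[
  R\;\geq\; p_iP+(1-p_i)T, \qquad i=1,2.
\]
Since $p_1+p_2=1$, it follows that $2R\geq T+P$.
This is the condition under which cooperation is sustained by the scheme of \citet{nishihara},
as presented by \citet{salcedo}: a hidden fair coin sets the order,
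and the second mover is warned only if the first one defects.
Hence no mechanism sustains full cooperation on a larger set of payoffs.
The general proof is this same comparison.

\section{Mediated games and Nash implementation}\label{sec:model}

The model is that of \citet{salcedo}.
An environment consists of players $i\in I=\{1,\dots,n\}$,
finite action sets $A_i$ with at least two elements each,\footnote{%
  This is implicit in the original, because clause (b) in Appendix~\ref{ssec:EFM} cannot hold
  for a player with a single action.
  If that clause is deleted, the proof covers such players too.}
and payoffs $u_i:A\to\mathbb{R}$, where $A=\prod_i A_i$.
Let $\Pi$ be the set of linear orders of $I$.

\subsection{Interdependent-choice equilibrium}

Suppose that the profile $a$ is to be carried out in the order $\pi$,
and that player $i$ takes the action $c$ when his turn comes.
The lowest payoff that his successors can impose on him is
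\begin{equation}\label{eq:w}
  w_i(c\mid a,\pi)=\min\big\{u_i(a') \;:\; a'\in A,\ \ a'_i=c,\ \
  a'_j=a_j \text{ for all $j$ before $i$ in $\pi$}\big\}.
\end{equation}

Each $\gamma\in\Delta(A\times\Pi)$ defines a \emph{mediated game}.
A mediator secretly draws $(a,\pi)$ from $\gamma$ and visits the players in the order $\pi$.
At each visit she recommends an action and watches the player act.
The player learns his recommendation and nothing else.
As long as everyone has obeyed, she recommends the components of $a$.
If $i$ is the first to disobey, and he takes $c$, then she gives the remaining players their
components of a fixed minimizer in \eqref{eq:w}.

\begin{definition}
A distribution $\alpha\in\Delta(A)$ is an \emph{interdependent-choice equilibrium} (ICE)
if it is the marginal of some $\gamma$ in whose mediated game obedience is a Nash equilibrium.
\end{definition}

The associated incentive constraints are
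\begin{equation}\label{eq:IC}
  \sum_{(a,\pi)\,:\,a_i=b}\gamma(a,\pi)\,\big[\,u_i(a)-w_i(c\mid a,\pi)\,\big]\;\geq\;0
  \qquad\text{for all $i\in I$ and $b,c\in A_i$.}
\end{equation}
To recover Salcedo's notation, write $\gamma(a,\pi)=\alpha(a)\theta(\pi\mid a)$.
With two players, $w_i(c\mid a,\pi)$ equals $\min_{a'_{-i}}u_i(c,a'_{-i})$ when $i$ is first
and $u_i(c,a_{-i})$ when he is second,
so \eqref{eq:IC} is Salcedo's inequality (1) with all threats allowed.
With more players, it is the system displayed in his concluding section.

\subsection{Nash implementation}

The mechanisms of interest are those in which each player chooses his own action,
knowingly and from his whole action set.
The formal definition is in Appendix~\ref{sec:EFM}.

\begin{definition}\label{def:EFM}
An \emph{extensive form mechanism} is a finite extensive form game in which every play has an
outcome $a\in A$, with payoffs $u(a)$, and in which certain moves \emph{perform} actions,
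subject to the following conditions.
\begin{enumerate}
\item[(P1)] On every play, each player performs an action.
  Any action that he performs is his component of the outcome.
\item[(P2)] Which action a move performs, if any, depends only on the move and the information set.
\item[(P3)] Wherever a player can perform one of his actions, he can perform any other.
\end{enumerate}
\end{definition}

\begin{definition}
A distribution $\alpha\in\Delta(A)$ is \emph{Nash implementable} if it is the distribution of the
outcome in some Nash equilibrium, possibly mixed, of some extensive form mechanism.
\end{definition}

\begin{theorem}[Salcedo]\label{thm:main}
For any number of players and any $\alpha\in\Delta(A)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha$ is Nash implementable;
\item[(ii)] $\alpha$ is the marginal of some $\gamma\in\Delta(A\times\Pi)$ satisfying \eqref{eq:IC};
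\item[(iii)] $\alpha$ is an interdependent-choice equilibrium.
\end{enumerate}
\end{theorem}

The step that matters is from (i) to (ii).
There, $\gamma$ is the equilibrium distribution of what the players do and of the order in which
they do it, and each inequality in \eqref{eq:IC} comes from one swap.
The other two steps are direct checks on the mediated game.

By (ii), the implementable distributions are the projection of a polytope, and so form a polytope.
It contains every correlated equilibrium, because $w_i(c\mid a,\pi)\leq u_i(c,a_{-i})$.
In particular, it is nonempty.

\subsection{Comparison with related literature}

The theorem, the mediated games and the constraints are all due to \citet{salcedo}.
His proof of necessity, written for two players, has four steps.
First, it obtains a conditional optimality inequality at each on-path information set where a
given action is performed.
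Second, it splits that set according to whether the opponent's action is already determined.
Third, it argues that the probability of this event, and the opponent's action conditional on it,
are unaffected by the move chosen, and expands the conditional payoff accordingly.
Fourth, it integrates over information sets, reading the events defined separately for the two
players as one random order.

The present proof replaces the first step and the integration with a single ex ante Nash
inequality.
It replaces the second and third steps with the fact that two plays share an initial segment.
It never conditions on a move that has probability zero,
and so it needs neither beliefs nor continuation strategies.
Finally, $\gamma$ is defined before any deviator is named,
so the players' constraints automatically refer to the same distribution of orders.

The closest later work is \citet{DovalEly}, who allow for incomplete information and also treat
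refinements.
Their characterization uses distributions over \emph{plans}: contingent trees that specify who
moves next, and with what recommendation, after each history of actions.
A proof along that route has to extract such trees from the given mechanism.
Here only the realized pair $(a,\pi)$ is extracted,
and whatever follows a deviation is absorbed by the minimum in \eqref{eq:w}.\footnote{%
  This account of their approach is from memory, and is not a line-by-line comparison.
  As I recall it, their argument also works with pure strategy profiles and with deviations that
  replace one action by another.}
This remains so under incomplete information, see \S\ref{disc:state}.
Related revelation principles for multistage games with a given timing appear in
\citet{forges}, \citet{myerson}, \citet{SugWol} and \citet{MakRen}.

The devices that I use are classical.
Swapping one action for another is the usual way to derive the inequalities of correlated
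equilibrium \citep{aumann}.
Drawing all moves in advance is the mixed-strategy view of an extensive form \citep{kuhn},
and running two processes on the same draws is the standard method of coupling.
The contribution of this note is to show that, together, they suffice for the theorem.

\section{Summary and discussion}

The completeness of mediated games rests on one fact: a deviation cannot alter the part of the
play that precedes it.
Because the proof uses so little, it carries over to several variations of the model.

\subsection{Imperfect recall and approximate equilibria}

The proof that (i) implies (ii) relies only on (P1)--(P3).
It therefore applies to mixed-strategy equilibria of mechanisms without perfect recall.
For an ex ante $\varepsilon$-equilibrium, it gives \eqref{eq:IC} with $-\varepsilon$ in place of $0$.

\subsection{Restricted threats}

Suppose that, for each $j$, the pure strategies used by $j$ in equilibrium perform only actions in
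a set $B_j\subseteq A_j$, on and off the path.
Then the outcome $a'$ in the proof has $a'_j\in B_j$ for all $j\neq i$.
Hence \eqref{eq:IC} still holds when each successor $j$ in \eqref{eq:w} is confined to $B_j$.
This is the form of the argument that \citet{salcedo} uses when studying quasi-sequential
implementation.
His results on refinements need further arguments, which are not revisited here.

\subsection{Incomplete information}\label{disc:state}

Let Nature begin by drawing a state $t$ from a finite set according to a prior $p$,
and let payoffs be $u_i(t,a)$.
Take $\gamma$ to be a distribution of triples $(t,a,\pi)$ with first marginal $p$,
compute \eqref{eq:w} state by state, and include $t$ in the sum in \eqref{eq:IC}.
The mediator observes $t$ before drawing $(a,\pi)$.
The two plays compared in the proof have the same state, because they share Nature's draw.
The same proof thus characterizes the Nash implementable joint distributions of states and actions.

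\appendix

\section{Extensive form mechanisms}\label{sec:EFM}

This appendix records the definitions of \citet[Appendix A]{salcedo}.

\subsection{Games}

A game $G$ is a finite tree in which each nonterminal node belongs to one player or to Nature,
who is indexed by $0$.
Each player's nodes are partitioned into information sets, with perfect recall,
and all nodes of an information set offer the same moves.
A \emph{play} is a path from the root to a terminal node.

A pure strategy $s_i$ selects a move at each information set of $i$,
and a mixed strategy $\sigma_i$ is a lottery over pure strategies.
Nature follows a fixed lottery $\sigma_0$ over selections $s_0$ of one move at each of its nodes.
(If chance probabilities are given node by node, $\sigma_0$ is their product.)
The components of $s=(s_0,\dots,s_n)$ are drawn independently, and $s$ determines the play.
In a Nash equilibrium, no player can raise his expected payoff by changing his mixed strategy.

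\subsection{Mechanisms}\label{ssec:EFM}

Let $\tau$ map the terminal nodes of $G$ onto $A$.
A play ending at $z$ has outcome $\tau(z)$ and payoffs $u(\tau(z))$.
A move $m$ at a node $y$ of player $i$ \emph{represents} $b\in A_i$ if
\begin{enumerate}
\item[(a)] $\tau_i(z)=b$ for every terminal node $z$ that follows the move $m$ at $y$, and
\item[(b)] $\tau_i(z)\neq b$ for some terminal node $z$ that follows $y$.
\end{enumerate}
The node $y$ is \emph{pivotal} if every action in $A_i$ is represented by some move at $y$.

\begin{formal}
The pair $(G,\tau)$ is an \emph{extensive form mechanism} if
\begin{enumerate}
\item[(M1)] on every play, each player makes at some pivotal node a move that represents his
  component of the outcome; and
\item[(M2)] the representation relation is the same at all nodes of an information set.
\end{enumerate}
\end{formal}

Say that a move \emph{performs} $b$ if it represents $b$ at a pivotal node.
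Then (P1) follows from (M1) and (a), (P2) follows from (M2),
and (P3) holds by the definition of a pivotal node.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Take a mechanism and a Nash equilibrium that implement $\alpha$,
and draw $s=(s_0,\dots,s_n)$ accordingly.
Let $a$ be the outcome of the resulting play,
and let $\pi$ be the order in which the players first perform an action along it.
The law $\gamma$ of $(a,\pi)$ has marginal $\alpha$.

Fix $i$ and $b,c\in A_i$.
At each information set where $i$ can perform $b$, use (P2) and (P3) to fix a move that
performs $c$.
Let $s'_i$ choose that move wherever $s_i$ performs $b$, and agree with $s_i$ elsewhere.
Since $s'_i$ is a function of $s_i$ alone, drawing $s_i$ and playing $s'_i$ is a mixed strategy
available to $i$.
Let $a'$ be the outcome when $s'_i$ replaces $s_i$ and all other draws are kept.
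For each realization of $s$, condition (P1) gives the following.
\begin{itemize}
\item If $a_i\neq b$, then $i$ never performs $b$ on the original play.
  The two plays are identical, so $a'=a$.
\item If $a_i=b$, then the two plays agree up to the node where $i$ first performs an action,
  and there he now performs $c$.
  Everyone before $i$ in $\pi$ has performed his action on the shared segment.
  Thus $a'_i=c$ and $a'_j=a_j$ for all such $j$, so $u_i(a')\geq w_i(c\mid a,\pi)$.
\end{itemize}
The deviation is not profitable, and hence
\[
  0\;\leq\;\E\big[u_i(a)-u_i(a')\big]
   \;\leq\;\E\Big[\mathbf{1}_{\{a_i=b\}}\big(u_i(a)-w_i(c\mid a,\pi)\big)\Big].
\]
This is \eqref{eq:IC}.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
In the mediated game of $\gamma$, a pure strategy of $i$ is a map $f$ from recommendations to
actions.
Suppose that the others obey and that $(a,\pi)$ is drawn.
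Then $i$ is told $a_i$.
He earns $u_i(a)$ if $f(a_i)=a_i$, and $w_i(f(a_i)\mid a,\pi)$ otherwise.
His expected loss from using $f$ instead of obeying is therefore the sum,
over all $b$ with $f(b)\neq b$, of the left side of \eqref{eq:IC} with $c=f(b)$.
This is nonnegative, so obedience is a Nash equilibrium.
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
In the mediated game, treat the mediator as Nature and let $\tau$ list the actions taken.
Each player moves exactly once on every play, choosing from all of $A_i$.
Hence recall is perfect, $\tau$ is onto, and at every node of $i$ each move $b\in A_i$
represents $b$.
The game is thus an extensive form mechanism,
and its obedient equilibrium has outcome distribution $\alpha$.
\end{proof}

\end{document}
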